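\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Cyclicity of tangential polycycles]{Sharp Bounds for the Cyclicity of\\ Tangential Polycycles in Filippov Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the crossing limit cycles that bifurcate from a polycycle of a planar Filippov system through tangential singularities. Let $M$ and $N$ be the products of the contact multiplicities with which the polycycle reaches and leaves the points where it changes sides of the switching manifold. If the return map is not tangent to the identity, and the two vector fields do not point in the same direction at any singularity, the cyclicity is at most $\min\{M,N\}$. This bound is attained for a large class of multiplicities. In particular, the largest cyclicity of such a polycycle through $k$ regular-tangential singularities of multiplicity at most $n$ is exactly $n^{\lfloor k/2\rfloor}$. We also find the exact smoothness that the bound requires, give a bound without the condition on directions, and show that the multiplicities do not determine the cyclicity.
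\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The number of limit cycles that can be born from a polycycle, called its cyclicity, is a classical object in the qualitative theory of planar vector fields. In a Filippov system \cite{F}, tangencies with the switching manifold can take the place of equilibria as the vertices of a polycycle, and the same question arises.

Loops through a single tangency have been studied the most. A critical crossing cycle through a regular-fold produces one limit cycle \cite{KRG,FPT}, and a loop through a visible two-fold can produce two \cite{LH,NTZ,WHW}. For loops through one tangency of high multiplicity, Fang and Chen \cite{FC} and Chen, Fang and Li \cite{CFL} constructed $C^1$-small perturbations with a number of cycles linear in the multiplicity.

Polycycles through several tangencies were considered by Andrade, Gomide and Novaes \cite{AGN}. Their first main theorem reduces the crossing dynamics to a \emph{crossing system} whose form is given by the types of the singularities. They solved this system when the polycycle reaches every singularity transversally, or leaves every singularity transversally. There is then at most one crossing limit cycle \cite[Proposition 4]{AGN}, and both of their bifurcation diagrams belong to this case. Santana \cite{S} extended this uniqueness result to polycycles that also contain equilibria. He further obtained $k$ limit cycles from $k$ singularities when the partial products of the hyperbolicity ratios lie alternately above and below $1$. For comparison, in generic unfoldings of a smooth polycycle with $k$ hyperbolic saddles, the limit cycles have multiplicity at most $k$ \cite{D}. See \cite{P} for bounds on a model equation in that setting.

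Here we remove the restriction on how the polycycle meets its singularities. The largest possible number of limit cycles turns out to be exponential in $k$, and we compute it exactly. The statements follow the basic definitions below.

\subsection{Filippov systems}
Let $h$ be a smooth function on an open subset of $\R^2$, with $0$ as a regular value, and let $\s=h^{-1}(0)$. The Filippov system $Z=(X,Y)$ equals $X$ on $\{h>0\}$ and $Y$ on $\{h<0\}$. We write $\Omega^r$, $1\le r\le\infty$, for the space of pairs of $C^r$ vector fields, with $C^r$ convergence on compact sets.

A point of $\s$ is a \textbf{crossing point} if $Xh\cdot Yh>0$ there. It is a \textbf{tangential singularity} if $Xh\cdot Yh=0$ and neither field vanishes. The \textbf{contact multiplicity} of $X$ at $p\in\s$ is the least $n\geq1$ with $X^nh(p)\ne0$. A tangential singularity is \textbf{regular-tangential} if one of the fields is transversal to $\s$. It is a \textbf{regular-fold} if, moreover, the other has contact multiplicity $2$. We call it \textbf{parallel} if $X(p)$ is a positive multiple of $Y(p)$. Regular-tangential singularities are never parallel.

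A \textbf{regular orbit} meets $\s$ only at crossing points. A closed regular orbit is a \textbf{crossing cycle}, even if it misses $\s$, and a \textbf{crossing limit cycle} if it is isolated. For $s\le r+1$, it has \textbf{multiplicity at least $s$} if its displacement function vanishes together with the derivatives of order less than $s$.

\subsection{Polycycles of Filippov systems}
In this paper a \textbf{polycycle} of $Z_0\in\Omega^\infty$ is a simple closed curve $\Gamma$ made of tangential singularities $p_1,\dots,p_k$ and regular orbits $\gamma_i$ from $p_i$ to $p_{i+1}$, with indices modulo $k$. We require that all contact multiplicities be finite, that $\Gamma\cap\s$ be finite, and that a first return map be defined on at least one side.

\begin{definition}
If $\Gamma$ changes sides of $\s$ at $p_i$, let $m_i$ and $n_i$ be the contact multiplicities of the fields along which $\Gamma$ arrives at $p_i$ and departs from it. Otherwise we say that $\Gamma$ \textbf{grazes} at $p_i$, and we put $m_i=n_i=1$. The cyclic list of the pairs $(m_i,n_i)$ is the \textbf{type} of $\Gamma$. We set
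\[
M=m_1\cdots m_k,\qquad N=n_1\cdots n_k,\qquad \mu=\min\{M,N\}.
\]
\end{definition}

The first return map has the form $u\mapsto\lambda u^{N/M}(1+o(1))$ with $\lambda>0$ (see Section \ref{sec:chain}). We call $\Gamma$ \textbf{neutral} if $M=N$ and $\lambda=1$.

\begin{definition}
The \textbf{cyclicity} $\Cyc_r(\Gamma)$ is the least $c\le\infty$ for which there are an annulus $\mathcal A$ around $\Gamma$ and a neighborhood $\mathcal V$ of $Z_0$ in $\Omega^r$ such that every $Z\in\mathcal V$ has at most $c$ crossing limit cycles homotopic to $\Gamma$ in $\mathcal A$.
\end{definition}

\subsection{Main results}
The first result bounds the cyclicity of every non-neutral polycycle.

\begin{mtheorem}\label{A}
Let $\Gamma$ be a non-neutral polycycle.
\begin{enumerate}[(a)]
\item If $\Gamma$ has no parallel singularity, then $\Cyc_r(\Gamma)\le\mu$ for all $r\ge\mu$.
\item In general, $\Cyc_r(\Gamma)\le\bar\mu:=\mu\prod 2L_i^{\ell_i}$ for all $r\ge\bar\mu$. The product is over the parallel singularities, and $\ell_i\le L_i$ are the two contact multiplicities at $p_i$.
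\end{enumerate}
Both bounds hold for the number of all crossing cycles homotopic to $\Gamma$, counted with multiplicity.
\end{mtheorem}

The uniqueness result of \cite{AGN} corresponds to $\mu=1$. Neutral polycycles can have infinite cyclicity (Remark \ref{rem:neutral}). Some extra factor is needed in (b), because a hyperbolic cycle grazing at a parallel two-fold has $\mu=1$ and can produce three limit cycles \cite{LC}.

To discuss sharpness, consider two operations on types:
\begin{enumerate}
\item[(R1)] replace a pair $(dm,dn)$, $d\ge2$, by $(m,n)$;
\item[(R2)] replace consecutive pairs $(m,1),(1,n)$ by the single pair $(m,n)$.
\end{enumerate}
A type is \textbf{basic} if at most one $m_i$ exceeds $1$, or at most one $n_i$ exceeds $1$. It is \textbf{reducible} if finitely many of these operations make it basic. We shall see that every type whose entries are powers of one integer is reducible.

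\begin{mtheorem}\label{B}
For every reducible type without the pair $(1,1)$, there is $Z_0\in\Omega^\infty$, with $\s$ a straight line, having a non-neutral polycycle $\Gamma$ of that type, without parallel singularities, for which the following hold.
\begin{enumerate}[(a)]
\item For every partition $\mu=s_1+\dots+s_l$, there are systems arbitrarily $C^\infty$-close to $Z_0$ with crossing limit cycles of multiplicities $s_1,\dots,s_l$ arbitrarily close to $\Gamma$.
\item $\Cyc_r(\Gamma)=\mu$ for $r\ge\mu$, and $\Cyc_r(\Gamma)=\infty$ for $1\le r<\mu$.
\end{enumerate}
\end{mtheorem}

Thus both the bound and the smoothness in Theorem \ref{A}(a) are optimal.

\begin{corollary}\label{cor}
Let $k\ge1$ and $n\ge2$. Among non-neutral polycycles, the maximum of $\Cyc_\infty$ is
\begin{enumerate}[(i)]
\item $n^{\lfloor k/2\rfloor}$, for $k$ regular-tangential singularities of multiplicity at most $n$;
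\item $n^k$, for $k$ non-parallel singularities with contact multiplicities at most $n$;
\item $2^{\min\{a,b\}}$, for $a$ regular-folds of type $(1,2)$ and $b$ of type $(2,1)$, in any prescribed cyclic order.
\end{enumerate}
\end{corollary}

One might expect $\mu$ to be attained for every type, or the type to determine the cyclicity. Both statements are false. Let $\mathcal T(q;a,b)$ be the type formed by $b$ pairs $(q,1)$ followed by $a$ pairs $(1,2)$.

\begin{mtheorem}\label{C}
\begin{enumerate}[(a)]
\item If $b+2\le a$ and $2^a<3^b$, for instance if $(a,b)=(6,4)$, then every polycycle of type $\mathcal T(3;a,b)$ satisfies $\Cyc_\infty<\mu=2^a$.
\item If $a\ge5$, then some polycycle of type $\mathcal T(2;a,a+1)$ has $\Cyc_\infty=2^a$, and another has $\Cyc_\infty<2^a$.
\end{enumerate}
\end{mtheorem}

The polycycles of Theorem \ref{B} are special ones. We do not determine the cyclicity of a generic polycycle, nor the maximum for each non-reducible type. We do not claim that Theorem \ref{A}(b) is sharp, and sliding cycles are not counted.

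\subsection{Structure of the paper}
Section \ref{sec:system} sets up the crossing system and proves Theorem \ref{A}. Section \ref{sec:sharp} proves Theorem \ref{B} and Corollary \ref{cor}. Its main step multiplies the multiplicity of a limit cycle by placing a tangency on it. Section \ref{sec:not} proves Theorem \ref{C}.

\section{The Crossing System}\label{sec:system}

We write the crossing system of \cite{AGN} in terms of first integrals, and then count its solutions.

\subsection{Transition maps and chains}\label{sec:chain}
A \textbf{chain} is a cyclic list $\cc=(g_i,f_i)_{i=1}^k$ of real functions defined near $0$. A \textbf{solution} of $\cc$ is a point $(x_1,\dots,x_k)$ satisfying
\begin{equation}\label{cross}
f_i(x_i)=g_{i+1}(x_{i+1}),\qquad i=1,\dots,k,
\end{equation}
at which all the derivatives $f_i'(x_i)$ and $g_i'(x_i)$ are nonzero. Its \textbf{multiplicity} is that of $g_1(x_1)$ as a fixed point of $T_k\circ\dots\circ T_1$, where $T_i=f_i\circ g_i^{-1}$ is defined by local inversion. Relabeling cyclically preserves solutions and multiplicities. So does \textbf{reversal}, which reverses the list and exchanges $f_i$ with $g_i$.

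Choose a transversal $\tau_i$ to $\gamma_i$, away from $\s$, with a coordinate vanishing on $\Gamma$. Let $Z$ be close to $Z_0$. From a point near $p_i$, follow the departure field, on both sides of $\s$, up to a fixed transversal to $\gamma_i$ shortly after $p_i$. Then follow $Z$ up to $\tau_i$, and let $F_i$ be the coordinate of the point reached. Define $G_i$ in the same way, backward along the arrival field and up to $\tau_{i-1}$. These functions are first integrals of the respective fields near $p_i$, with nonzero differentials. They depend continuously on $Z$ in the $C^r$ topology.

Let $g_i$ and $f_i$ be the restrictions of $G_i$ and $F_i$ to $\s$, in a coordinate centered at $p_i$. If $\Gamma$ grazes at $p_i$, restrict them instead to a transversal to $\Gamma$ through $p_i$. This defines the \textbf{chain of $Z$}.

If $H$ is a first integral of $X$ with $dH\neq0$, then $(H|_\s)'$ equals $Xh|_\s$ times a nonvanishing function. In flow-box coordinates one sees that the order of $H|_\s-H(p)$ at $p$ is the contact multiplicity. Hence the chain $\cc^0$ of $Z_0$ satisfies
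\begin{equation}\label{lead}
g_i^0(x)=B_ix^{m_i}+O(x^{m_i+1}),\qquad f_i^0(x)=A_ix^{n_i}+O(x^{n_i+1}),\qquad A_iB_i\ne0 .
\end{equation}
The \textbf{leading map} of a chain satisfying \eqref{lead} is the composition of the maps $u\mapsto|A_i|(u/|B_i|)^{n_i/m_i}$. It has the form $\lambda u^{N/M}$. By Section \ref{sec:itin}, it is the leading term of the first return map of $\Gamma$.

\subsection{Passage near a singularity}\label{sec:itin}
Let $Z$ be close to $Z_0$, and consider a crossing cycle homotopic to $\Gamma$ in a thin annulus. It crosses $\tau_i$ always in the same direction, hence exactly once. So it passes once near each $p_i$. Let $j_i$ be the number of its crossing points during this passage. These points tend to $p_i$ as the annulus shrinks. The number $j_i$ is even if $\Gamma$ grazes at $p_i$, and odd otherwise.

\begin{lemma}\label{lem:pass}
If $p_i$ is not parallel, then $j_i\le1$. If $p_i$ is parallel and $r\ge\ell_i$, then $j_i\le\ell_i$.
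\end{lemma}

\begin{proof}
Consecutive crossings have opposite directions. This gives $j_i\le1$ when one of the fields is transversal to $\s$. In the parallel case, the crossing points are ordered along $\s$, and both $Xh$ and $Yh$ alternate in sign on them. For $Z_0$, one of these functions has a zero of order $\ell_i-1$ on $\s$. Rolle's theorem gives $j_i-1\le\ell_i-1$.

In the remaining case both fields are tangent to $\s$ and point in opposite directions. Take coordinates with $\s=\{y=0\}$ in which the cycle arrives in $y>0$, with $\dot x>0$ there and $\dot x<0$ in $y<0$. All its arcs are graphs over the $x$-axis. If there is a second crossing, it lies to the left of the first, under the incoming arc. Each later arc is disjoint from the preceding arc on the same side of $\s$, so it must end on $\s$ between the two preceding crossing points. The cycle then never leaves the neighborhood of $p_i$, a contradiction.
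\end{proof}

If all $j_i\le1$, the cycle gives a solution of the chain of $Z$ close to $0$. Its return map is $T_k\circ\dots\circ T_1$, so the multiplicities agree. Distinct cycles give distinct solutions.

If $j_i=j\ge2$, replace the pair $(g_i,f_i)$ by the $j$ pairs
\begin{equation}\label{long}
(G_i|_\s,H_1),\ (H_1,H_2),\ \dots,\ (H_{j-1},F_i|_\s).
\end{equation}
Here $H_s$ is the restriction to $\s$ of a first integral of the field followed after the $s$-th crossing. We take it continuous in $Z$, with nonzero differential, and zero at $p_i$ for $Z_0$. The cycle gives a solution of this longer chain, again with the same multiplicity.

The contributions of the $H_s$ cancel in the leading map. At a grazing point $F_i$ is a diffeomorphic function of $G_i$, so the ratio of their leading coefficients is the same on $\s$ as on a transversal. Therefore the replacement \eqref{long} preserves the leading map. It multiplies $M$ and $N$ by a common factor, which is at most $L_i^{j}$.

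\subsection{Number of solutions}
We use Rouch\'e's principle in several variables (see \cite[\S5]{AGV}): if a homotopy of holomorphic maps from a neighborhood of a closed polydisc of $\mathbb C^k$ to $\mathbb C^k$ has no zeros on the boundary, then the number of zeros inside, counted with multiplicity, is finite and constant. We pass from smooth to holomorphic maps by interpolation, a device used in \cite{GY} in connection with the Hilbert--Arnold problem.

\begin{prop}\label{prop:count}
Let $\cc^0$ be a smooth chain satisfying \eqref{lead} whose leading map is not the identity. Then every chain sufficiently $C^\mu$-close to $\cc^0$ has at most $\mu$ solutions in a fixed neighborhood of $0$, counted with multiplicity.
\end{prop}

\begin{proof}
Reversal inverts the leading map, so we may assume that $N>M$, or that $N=M$ and $\lambda<1$. Then $\mu=M$.

Suppose that a sequence of chains converges to $\cc^0$ in $C^\mu$, and that each has $\mu+1$ solutions tending to $0$, listed with repetitions according to multiplicity. Replace $f_i$ and $g_i$ by their Hermite interpolation polynomials $\tilde f_i$ and $\tilde g_i$, of degree at most $\mu$, at the $i$-th coordinates of these solutions. By Newton's formula and the mean value theorem for divided differences, these polynomials converge to the Taylor polynomials of degree $\mu$ of $f_i^0$ and $g_i^0$.

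At a solution listed $s$ times, the derivatives of order less than $s$ are unchanged. If $s\ge2$, the implicit function theorem reduces the polynomial system near this point to a fixed point equation in one variable, with a root of order at least $s$. Consequently
\[
\Phi(z)=\big(\tilde g_{i+1}(z_{i+1})-\tilde f_i(z_i)\big)_{i=1}^k
\]
has at least $\mu+1$ zeros tending to $0$ in $\mathbb C^k$, counted with multiplicity.

Fix $\theta<1$ close to $1$. Starting from a small $u_1>0$, define
\[
\rho_i=(u_i/|B_i|)^{1/m_i},\qquad u_{i+1}=\theta^{-1}|A_i|\rho_i^{n_i}\qquad(i=1,\dots,k).
\]
Then $u_{k+1}=\lambda_\theta u_1^{N/M}$, with $\lambda_\theta\to\lambda$ as $\theta\to1$. Hence $u_{k+1}\le u_1$, and
\[
|A_i|\rho_i^{n_i}\le\theta\,|B_{i+1}|\rho_{i+1}^{m_{i+1}}\qquad\text{for all } i\in\Z/k\Z .
\]
Since $m_i\le\mu$, the Taylor polynomial of $g_i^0$ begins with $B_ix^{m_i}$. That of $f_i^0$ begins with $A_ix^{n_i}$ or is zero. Fix $u_1$ small enough and take a late term of the sequence. On the face $|z_{i+1}|=\rho_{i+1}$ of the polydisc with radii $\rho_1,\dots,\rho_k$, we then have
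\[
|\tilde f_i(z_i)|+\big|\tilde g_{i+1}(z_{i+1})-B_{i+1}z_{i+1}^{m_{i+1}}\big|<\big|B_{i+1}z_{i+1}^{m_{i+1}}\big| .
\]
So the linear homotopy from $\Phi$ to $(B_{i+1}z_{i+1}^{m_{i+1}})_i$ has no zeros on the boundary. Thus $\Phi$ has exactly $M=\mu$ zeros in the polydisc, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (a) follows from Lemma \ref{lem:pass} and Proposition \ref{prop:count}. For (b), fix the numbers $j_i\le\ell_i$ at the parallel singularities and apply Proposition \ref{prop:count} to the chain modified by \eqref{long}. There are at most $\mu\prod L_i^{j_i}$ cycles with these numbers. Summing, and using $\sum_{j=0}^{\ell}L^j\le2L^\ell$ for $L\geq 2$, gives $\bar\mu$.
\end{proof}

\begin{remark}
If all contact multiplicities are at most $2$, then $\Cyc_\infty(\Gamma)<3\cdot2^k$ for every non-neutral $\Gamma$, parallel singularities included. By Corollary \ref{cor}(ii), this is sharp up to the factor $3$.

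Indeed, $j_i\ge2$ occurs only at the parallel grazing points, say $q$ in number, and then $j_i=2$. The two crossing points are exchanged by the smooth involution $\iota$ preserving $H_1$. So \eqref{long} can be replaced by the single pair $(G_i|_\s,F_i|_\s\circ\iota)$, which only doubles $\mu$. Whether $j_i$ is $0$ or $2$ depends on the side of the tangent orbit on which the cycle arrives. As one moves through the nested cycles, each of these $q$ numbers therefore switches at most once, in a prescribed direction. Let $q'$ of them switch from $0$ to $2$. After $t$ switches, at most $q-|t-q'|$ of them equal $2$. The total number of cycles is thus at most $\mu\sum_{t=0}^q2^{q-|t-q'|}<3\cdot2^q\mu\le3\cdot2^k$.
\end{remark}

\section{Polycycles of Maximal Cyclicity}\label{sec:sharp}

The proof of Proposition \ref{prop:count} counts complex solutions. To reach the bound, all of them must be made real and must correspond to actual orbits. We first give a sufficient condition for the latter.

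In this section chains consist of real polynomials, and convergence means convergence of the coefficients, with bounded degrees. A solution near $0$ is \textbf{admissible} if $f_i'>0$ and $g_i'>0$ on $[x_i,1]$ for every $i$.

\subsection{Realization of chains}

\begin{lemma}\label{lem:real}
Let $\cc^0$ be a chain of nonzero polynomials with nonnegative coefficients and no constant terms, whose type has no pair $(1,1)$. There are systems $Z_\cc\in\Omega^\infty$, depending continuously on $\cc$ and with $\s$ a straight line, such that:
\begin{enumerate}[(i)]
\item $Z_{\cc^0}$ has a polycycle $\Gamma$ without parallel singularities, whose chain is $\cc^0$;
\item if $\cc$ is close to $\cc^0$, distinct admissible solutions close to $0$ give distinct crossing cycles of $Z_\cc$ close to $\Gamma$, with the same multiplicities.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k$ is odd, add the pair $(x,x)$, which will give an ordinary crossing point. So let $k$ be even. Take a smooth simple closed curve meeting the line $\s$ transversally at exactly $k$ points. Parametrize a tubular neighborhood of it by $(t,x)\in(\R/k\Z)\times\R$, so that $\s$ becomes $\{t\in\Z\}$. With $s=t-i$, consider
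\[
K_i(t,x)=(1-s)f_i(x)+s\,g_{i+1}(x)-s(1-s),\qquad (\dot t,\dot x)=(\partial_xK_i,-\partial_tK_i).
\]
Let $\cc=\cc^0$. For each $s\in(0,1)$, the equation $K_i=0$ has a unique root $x>0$, and $\dot t>0$ there. This root tends to $0$ as $s\to0$ or $s\to1$, because $f_i(x)\le s$ and $g_{i+1}(x)\le1-s$. We obtain an orbit $\gamma_i$ from $p_i=(i,0)$ to $p_{i+1}$, with $\dot x=1$ at $p_i$ and $\dot x=-1$ at $p_{i+1}$.

For any $\cc$, multiply the $i$-th field by a fixed cutoff function, equal to $1$ near $\overline{\gamma_i}$ and compactly supported in $-\frac14<s<\frac54$. The sums over even $i$ and over odd $i$ are the two components of $Z_\cc$. Since $K_i(i,x)=f_i(x)$ and $K_{i-1}(i,x)=g_i(x)$, the curve $\Gamma=\bigcup\overline{\gamma_i}$ has the chain $\cc^0$, with $K_i$ as coordinate on $\tau_i$. The signs of $\dot x$ show that no $p_i$ is parallel.

Now let $f_i(x_i)=g_{i+1}(x_{i+1})$, with $x_i,x_{i+1}$ small, $f_i'>0$ on $[x_i,1]$, and $g'_{i+1}>0$ on $[x_{i+1},1]$. The forward orbit of $(i,x_i)$ enters $t>i$. Near $p_i$ it has $\dot x>0$, so it cannot return to $t=i$, where $K_i=f_i(x)>f_i(x_i)$ for $x_i<x\le 1$. It then follows $\gamma_i$. The same argument applies to the backward orbit of $(i+1,x_{i+1})$. These two orbits meet $\tau_i$ at the same level of $K_i$, so they coincide.

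Hence an admissible solution gives a closed orbit. It meets $\s$ at the points $(i,x_i)$, where both fields have $\dot t>0$, and its return map is $T_k\circ\dots\circ T_1$. This proves (ii). Applied to $\cc^0$ and small $x_i>0$, the same argument gives a first return map on one side of $\Gamma$, which completes (i).
\end{proof}

\subsection{Solutions of maximal multiplicity}
Ramified substitutions were used by Christopher and Lloyd \cite{CL} to copy limit cycles onto several sheets. Here only one sheet carries orbits. We therefore center the substitution at a multiple solution, and then move the resulting solution, with its whole multiplicity, onto that sheet.

\begin{prop}\label{prop:mult}
Let $\cc^0=(B_ix^{m_i},A_ix^{n_i})_i$, with $A_i,B_i>0$, have reducible type. There is a sequence of chains converging to $\cc^0$ which have admissible solutions of multiplicity at least $\mu$ tending to $0$.
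\end{prop}

\begin{proof}
We use induction on the number of operations needed to reach a basic type. Observe that, in a sequence converging to a monomial chain, the late terms have positive derivatives on any fixed interval $[1,L]$.

\emph{Basic types.} After reversal and relabeling, $m_i=1$ for $i\ge2$. Eliminating $x_2,\dots,x_k$ reduces \eqref{cross} to $Ax^N=g_1(x)$, where $x=x_1$, $A>0$ and $g_1=B_1x^M$. Expand both sides in powers of $x-\e$, with $\e>0$. In $g_1$, replace the coefficients of $(x-\e)^j$, $j<\mu$, by those of $Ax^N$. The old and new coefficients are $O(\e)$, so the new polynomial tends to $g_1$ as $\e\to0$. Its coefficients in powers of $x-\e$ are all positive, so its derivative is positive on $[\e,1]$. Thus $x_1=\e$ gives an admissible solution of multiplicity at least $\mu$.

\emph{Operation} (R2). Suppose that $\cc^0$ contains consecutive pairs $(Bx^m,Ax)$ and $(B'x,A'x^n)$. Replace them by $(Bx^m,A'(Ax/B')^n)$ and apply the induction hypothesis. In each chain obtained, let $(g,f)$ be the corresponding pair and $\xi$ the corresponding coordinate of the solution. Replace $(g,f)$ by the two pairs $(g(x),Ax)$ and $(B'x,f(B'x/A))$, with coordinates $\xi$ and $A\xi/B'$. This preserves the return map and admissibility, and the new chains converge to $\cc^0$.

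\emph{Operation} (R1). Suppose that the first pair is $(Bx^{dm},Ax^{dn})$, and that replacing it by $(Bx^m,Ax^n)$ is the first step of the reduction. If $\mu=d$, the original type is already basic. So assume $\mu\ge2d$.

Fix a late term $(g_i,f_i)_i$ of the sequence given by the induction hypothesis, and let $\xi$ be the first coordinate of its solution. Near this solution, the equations
\[
f_1(z)=g_2(x_2),\quad f_2(x_2)=g_3(x_3),\quad\dots,\quad f_k(x_k)=g_1(w)
\]
determine $x_2,\dots,x_k$ and $z=V(w)$ as analytic functions of $w$. The multiplicity is at least $\mu/d$, so $V(w)=w+O((w-\xi)^{\mu/d})$. Put
\[
\phi(x)=\xi+x^d,\qquad E(x)=V(\phi(x))-\phi(x)=O(x^{\mu}).
\]
Let $E_\e$ be the Taylor polynomial of degree $\mu-1$ of $E$ at $\e>0$, and let $\psi=\phi+E_\e$. Replace the first pair by $(g_1\circ\phi,\,f_1\circ\psi)$. For $x=x_1$ near $\e$, the new system reduces to $\psi(x)=V(\phi(x))$, that is, to $E_\e(x)=E(x)$. This equation has a root of order at least $\mu$ at $x=\e$.

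It remains to check admissibility and convergence. We have $E^{(j)}(\e)=O(\e^{\mu-j})$ for $j<\mu$. So $E_\e\to0$ as $\e\to0$, and for $\e\le x\le1$,
\[
|E_\e'(x)|\le C\sum_{j=1}^{\mu-1}\e^{\mu-j}x^{j-1}\le C\mu\,\e\,x^{\mu-2}\le C\mu\,\e\,x^{d-1}.
\]
Here $C$ depends on the fixed term but not on $\e$, and we used $\mu\ge2d$. Since $\phi'=dx^{d-1}$, both $\phi'$ and $\psi'$ are positive on $[\e,1]$ for small $\e$.

As $\e\to0$, the values $\phi(\e)$ and $\psi(\e)$ tend to $\xi$, and $x_2,\dots,x_k$ tend to their former values. Admissibility is an open condition, so the new solution is admissible. The new pair tends to $(g_1(\xi+x^d),f_1(\xi+x^d))$, which for late terms is close to $(Bx^{dm},Ax^{dn})$. Choosing $\e$ small enough for each term gives the required sequence.
\end{proof}

\subsection{Bifurcation of the limit cycles}

\begin{proof}[Proof of Theorem \ref{B}]
Take the monomial chain $\cc^0$ of the given type with $A_1=2$ and all other coefficients equal to $1$. Then $\lambda\ne1$. Let $Z_0=Z_{\cc^0}$ and $\Gamma$ be given by Lemma \ref{lem:real}.

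(a) Take a chain from Proposition \ref{prop:mult}, and let $\xi$ be the first coordinate of its solution. Near this solution, \eqref{cross} reduces to $f_1(x)=W(x)$. The analytic function $W$ does not depend on $f_1$, and $W-f_1=O((x-\xi)^\mu)$. Add to $f_1$ the Hermite interpolation polynomial of $W-f_1$, of degree less than $\mu$, at $l$ distinct nodes of multiplicities $s_1,\dots,s_l$. This polynomial tends to $0$ as the nodes tend to $\xi$. We obtain admissible solutions, hence crossing cycles, of multiplicities at least $s_1,\dots,s_l$. By Theorem \ref{A} the multiplicities are exactly these, so the cycles are isolated.

(b) For $r\ge\mu$, combine Theorem \ref{A} with the partition $1+\dots+1$. Now let $1\le r<\mu$. By (a), there is a system arbitrarily close to $Z_0$ with a cycle whose return map is $P(u)=u+O(u^\mu)$. Let $\beta$ be a bump function equal to $1$ near $0$, and put
\[
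\eta(u)=\beta(u/\delta)\,\big(P^{-1}(u)-u\big).
\]
Then $\|\eta\|_{C^{\mu-1}}=O(\delta)$.

Take a flow box $0\le s\le1$ that starts at the section and misses $\s$, in which the field is $\partial_s$. Replace this field by the one with orbits $s\mapsto(s,u+\chi(s)\eta(u))$, where $\chi$ is smooth, $\chi=0$ near $0$, and $\chi=1$ near $1$. This perturbation is $O(\delta)$ in $C^{\mu-1}$. The new return map $P\circ(\mathrm{id}+\eta)$ is the identity near $0$. A second modification of the same kind, by an arbitrarily small multiple of a function with many simple zeros, creates any prescribed number of hyperbolic cycles. Hence $\Cyc_r(\Gamma)=\infty$.
\end{proof}

\begin{remark}\label{rem:neutral}
If $M=N$ and all the coefficients of the monomial chain equal $1$, the return map of the polycycle in Lemma \ref{lem:real} is the identity. The last step above then gives $\Cyc_\infty(\Gamma)=\infty$. So neutral polycycles must be excluded from Theorem \ref{A}.
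\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that all entries of a type are powers of one integer. After applying (R1), every pair has an entry equal to $1$. If $M>1$ and $N>1$, some pair $(m,1)$ with $m>1$ is followed, possibly after pairs $(1,1)$, by a pair $(1,n)$ with $n>1$. Then (R2) shortens the list. By induction the type is reducible.

Item (iii) now follows from Theorems \ref{A} and \ref{B}. In (i), at most one entry of each pair exceeds $1$, so $\mu\le n^{\lfloor k/2\rfloor}$. Equality holds for $\lfloor k/2\rfloor$ pairs $(n,1)$ and $\lceil k/2\rceil$ pairs $(1,n)$. In (ii), $\mu\le n^k$, with equality for $k$ pairs $(n,n)$.
\end{proof}

\section{Polycycles That Do Not Attain the Bound}\label{sec:not}

We prove Theorem \ref{C} by rescaling the crossing system near its solutions. Limits in the variable $\zeta$ are taken in $C^\infty$ on compact sets, and we pass to subsequences freely.

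\begin{lemma}\label{lem:scale}
Let $\varphi_\nu\to\varphi$ in $C^\infty$, where $\varphi$ has a zero of order $e\ge1$ at $0$. Let $z_\nu\to0$ and $\sigma_\nu\to0^+$. There are $\sigma'_\nu\to0^+$ such that $\big(\varphi_\nu(z_\nu+\sigma_\nu\zeta)-\varphi_\nu(z_\nu)\big)/\sigma_\nu'$ converges, along a subsequence, to a nonzero polynomial of degree at most $e$ without constant term.
\end{lemma}

\begin{proof}
Take $\sigma'_\nu=\max_{1\le j\le e}|\varphi^{(j)}_\nu(z_\nu)|\sigma_\nu^j$. This is at least a positive constant times $\sigma_\nu^e$, so the derivatives in $\zeta$ of order greater than $e$ tend to zero. Taylor's formula gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In (a), let $\Gamma$ be any polycycle of the given type, and put $q=3$. In (b), the value $2^a$ is attained by Corollary \ref{cor}(iii). For the second polycycle put $q=2$ and $b=a+1$, and apply Lemma \ref{lem:real} to the chain with $g_b=x^2+x^3$ and all other entries monic monomials. In both cases $\mu=N=2^a<M$.

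\emph{Step 1: reduction to one equation.} The functions $f_1,\dots,f_b$ and $g_{b+1},\dots,g_k$ are diffeomorphisms. Eliminating all variables except $x=x_{b+1}$ reduces \eqref{cross} to
\[
R(x):=F(x)-G(x)=0,\qquad F=\phi_a\circ\dots\circ\phi_1,\qquad G=\psi_b\circ\dots\circ\psi_1 .
\]
For $Z_0$, each $\phi_j$ has a zero of order $2$ and each $\psi_j$ a zero of order $q$. In (b), the maps for $Z_0$ are $\psi_1=x^2+x^3$ and $x^2$ for all the others.

By the Morse lemma we may choose the coordinate $x$, continuously in $Z$, so that $\phi_1$ is even. In (b) this does not change the coordinate for $Z_0$. The arrival field at $p_{b+1}$ is transversal to $\s$, so $\phi_1'$ has the same sign at all crossing points. Hence all crossing cycles give roots on one side of $0$, say $x>0$.

Suppose that $\Cyc_\infty(\Gamma)\ge N$. Then, along a sequence $Z\to Z_0$, the function $R$ has $N$ distinct positive roots $r_1,\dots,r_N$ tending to $0$.

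\emph{Step 2: rescaling.} Denote Taylor coefficients at $0$ by $F_{[j]}$, $G_{[j]}$ and $R_{[j]}$. We have $F_{[N]}\to A\ne0$ and $G_{[N]}\to0$. Put
\[
\rho=\max\big\{|R(0)|^{1/N},\ |F_{[j]}|^{1/(N-j)},\ |G_{[j]}|^{1/(N-j)}:\ 1\le j<N\big\}.
\]
Then $\rho\to0$. Taylor's formula gives $r_j\le C\rho$, and in particular $\rho>0$. We may assume that
\[
\frac{F(\rho\zeta)-F(0)}{\rho^N}\to\hat F(\zeta),\qquad
\frac{G(\rho\zeta)-G(0)}{\rho^N}\to\hat G(\zeta),\qquad
\frac{R(0)}{\rho^N}\to c .
\]
Here $\hat F$ is an even polynomial with leading term $A\zeta^N$, and $\hat G$ is a polynomial of degree less than $N$. By the choice of $\rho$, the objects $\hat F-A\zeta^N$, $\hat G$ and $c$ are not all zero. By Rolle's theorem, $\hat F-\hat G+c$ has $N$ nonnegative roots, counted with multiplicity.

Apply Lemma \ref{lem:scale} successively to the factors of $F$ and of $G$. It shows that $\hat F$ and $\hat G$ are constant multiples of compositions
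\[
P_a\circ\dots\circ P_1\qquad\text{and}\qquad Q_b\circ\dots\circ Q_1
\]
of nonzero polynomials without constant terms, with $\deg P_j\le2$ and $\deg Q_j\le q$. Since $\deg\hat F=2^a$, all the $P_j$ are quadratic. If $\hat G\ne0$, its degree is a product of $b$ integers from $\{1,\dots,q\}$.

Powers of $3$ are congruent to $1$ or $3$ modulo $8$, so $2^t-1$ is a power of $3$ only for $t\le2$. Since $a\geq3$, it follows that $\deg\hat G\ne N-1$. The roots of $\hat F-\hat G+c$ therefore have sum zero, so they all vanish. Thus $c=0$ and $\hat G=\hat F-A\zeta^N\ne0$.

Let $P_{j+1}$ be the first factor that is not a monomial. The two highest exponents of $P_{j+1}\circ\dots\circ P_1$ differ by $2^j$, and composing with further quadratics preserves this difference. Hence
\begin{equation}\label{deg}
\deg\hat G=N-2^j=2^j(2^{a-j}-1)\qquad\text{for some } j\le a-1 .
\end{equation}

\emph{Step 3: proof of} (a). The degree in \eqref{deg} has no prime factors other than $2$ and $3$, so it is $2^{a-1}$ or $3\cdot2^{a-2}$. Both numbers have $a-1>b$ prime factors, counted with repetition. This is a contradiction.

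\emph{Step 4: proof of} (b). Now $\deg\hat G$ is a power of $2$, so it equals $N/2$ by \eqref{deg}. Exactly two of the $Q_j$ are then linear. Let $l\le3$ be the first index for which $Q_l$ is quadratic. Write $G=S\circ J$ with $J=\psi_l\circ\dots\circ\psi_1$, and put
\[
\hat J=Q_l\circ\dots\circ Q_1,\qquad \hat S=Q_b\circ\dots\circ Q_{l+1}.
\]
The nonconstant polynomial $\hat G$ is symmetric both about $0$ and about the vertex of the quadratic $\hat J$. So these points coincide, and $\hat J$ is even. Since $F$ is even,
\[
R(-x)-R(x)=\big(J(x)-J(-x)\big)\int_0^1S'\big(tJ(x)+(1-t)J(-x)\big)\,dt .
\]
Substitute $x=\rho\zeta$ and divide each of the two factors by a suitable constant. The integral converges to $\hat S'(\hat J(\zeta))$, which has degree $N/2-2$. For $Z_0$ we have $J=(x^2+x^3)^{2^{l-1}}$, whose odd part has order $2^l+1\le9$. By Lemma \ref{lem:scale}, the first factor converges to a nonzero polynomial of degree at most $9$. So the odd part of $R(\rho\zeta)$, suitably normalized, converges to a nonzero polynomial of degree at most $N/2+7$. This is less than $N-1$ because $N\ge32$.

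On the other hand, $R(x)=U(x)\prod(x-r_j)$, where the divided difference $U$ is bounded in $C^N$ and $U(0)\to A$. With $\sigma=\sum r_j=O(\rho)$, positivity of the roots gives
\[
R_{[N-1]}=-A\sigma(1+o(1)),\qquad R_{[j]}=O(\sigma^{N-j})\quad(j<N).
\]
Thus $|R_{[j]}|\rho^j\le C|R_{[N-1]}|\rho^{N-1}$ for all $j<N$, and $N-1$ is odd. In the normalized odd part, the coefficient of $\zeta^{N-1}$ tends to $0$, so all the lower coefficients do too. The limit polynomial is then zero, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGN} K.~S. Andrade, O.~M.~L. Gomide, and D.~D. Novaes. Bifurcation diagrams of global connections in Filippov systems. arXiv:1905.11950.

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko. \emph{Singularities of Differentiable Maps, Volume I}. Birkh\"auser, 1985.

\bibitem{CFL} X. Chen, Z. Fang, and T. Li. Bifurcations of grazing loops of arbitrary tangent multiplicity in piecewise-smooth systems. arXiv:2605.05939.

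\bibitem{CL} C.~J. Christopher and N.~G. Lloyd. Polynomial systems: a lower bound for the Hilbert numbers. \emph{Proc. Roy. Soc. London Ser. A}, 450:219--224, 1995.

\bibitem{D} A. Dukov. Multiplicity of limit cycles that appear after perturbations of hyperbolic polycycles. arXiv:2201.03652.

\bibitem{FC} Z. Fang and X. Chen. Classifications and bifurcations of tangent points and their loops of planar piecewise-smooth systems. arXiv:2404.19450.

\bibitem{F} A.~F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{FPT} E. Freire, E. Ponce, and F. Torres. On the critical crossing cycle bifurcation in planar Filippov systems. \emph{J. Differential Equations}, 259:7086--7107, 2015.

\bibitem{GY} A. Grigoriev and S. Yakovenko. Topology of generic multijet preimages and blow-up via Newton interpolation. \emph{J. Differential Equations}, 150:349--362, 1998.

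\bibitem{KRG} Y.~A. Kuznetsov, S. Rinaldi, and A. Gragnani. One-parameter bifurcations in planar Filippov systems. \emph{Internat. J. Bifur. Chaos}, 13:2157--2188, 2003.

\bibitem{LC} T. Li and X. Chen. Degenerate grazing-sliding bifurcations in planar Filippov systems. \emph{J. Differential Equations}, 269:11396--11434, 2020.

\bibitem{LH} F. Liang and M. Han. The stability of some kinds of generalized homoclinic loops in planar piecewise smooth systems. \emph{Internat. J. Bifur. Chaos}, 23:1350027, 2013.

\bibitem{NTZ} D.~D. Novaes, M.~A. Teixeira, and I.~O. Zeli. The generic unfolding of a codimension-two connection to a two-fold singularity of planar Filippov systems. \emph{Nonlinearity}, 31:2083--2104, 2018.

\bibitem{P} D. Panazzolo. Solutions of the equation $a_n+(a_{n-1}+\cdots(a_2+(a_1+x^{r_1})^{r_2}\cdots)^{r_n}=bx$. arXiv:2405.03179.

\bibitem{S} P. Santana. Stability and cyclicity of polycycles in non-smooth planar vector fields. arXiv:2112.11674.

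\bibitem{WHW} F. Wu, L. Huang, and J. Wang. Bifurcation of the critical crossing cycle in a planar piecewise smooth system with two zones. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 27:5047--5083, 2022.

\end{thebibliography}

\end{document}
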